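\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\frakE}{\mathfrak{E}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\frakG}{\mathfrak{G}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\PEF}{\Phi_{\frakE}(\frakF)}
\newcommand{\CPEF}{\Phi^{\frakE}(\frakF)}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\newcommand{\inj}{\text{-}\mathrm{inj}}

\begin{document}

\title[Complete ideal cotorsion pairs]{A short proof of the characterization of complete ideal cotorsion pairs}
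\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breaz and Modoi gave ten equivalent conditions for the completeness of an ideal cotorsion pair relative to an almost exact structure. We deduce their theorem, under the same hypotheses, from one computation of a weak kernel. This computation yields both Salce's Lemma and the existence of special phantom precovers. It uses only the exactness of the Hom-sequences of a triangle, so the theorem also holds in every $n$-exangulated category.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A cotorsion pair becomes a tool for homological algebra when it supplies approximations of all objects. Salce discovered in \cite{Sal} that it is enough to find these approximations on one side, since a pushout or a pullback then produces those on the other side. Some natural approximations come from ideals of homomorphisms, such as the ghosts and phantoms of \cite{Ch} and \cite{Her}. Fu, Guil Asensio, Herzog and Torrecillas built a theory of cotorsion pairs of ideals in exact categories. They proved an ideal version of Salce's Lemma, and they described the special precovering ideals as ideals of relative phantoms, \cite[Theorems 1 and 18]{FGHT}; see also \cite[Theorem 6.3]{FH}.

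Breaz and Modoi carried this theory to almost exact structures, which generalize the proper classes of \cite{Bel} to extension closed subcategories of triangulated categories. Their main result, \cite[Theorem 5.3.4]{BM}, assumes enough projective and enough injective homomorphisms. It says that an ideal cotorsion pair $(\CI,\CJ)$ is complete as soon as $\CI$ is precovering or $\CJ$ is preenveloping, and it describes the complete pairs in six ways by means of substructures. Later versions of the theory were developed for extriangulated categories in \cite{ZH}, and for higher homological algebra in \cite{AS}, \cite{TWZ} and \cite{WW}.

The treatments known to us contain two existence theorems: Salce's Lemma, and the existence of special precovers by relative phantoms. Further theorems on the correspondence between ideals and substructures then connect the various conditions. The purpose of this paper is to prove the theorem of Breaz and Modoi with one existence statement and without the correspondence theorems.

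The idea is the following. Let $\frakF\subseteq\frakE$ be almost exact structures, and let $\pi:A\to K[1]$ be the phantom of an $\frakE$-projective $\frakE$-deflation. Suppose that $j:K\to Y$ annihilates exactly those $\frakE$-phantoms ending in $K[1]$ which belong to $\frakF$. Then a homomorphism $f:X\to A$ is a relative $\frakF$-phantom if and only if
\[ j[1]\,\pi f=0. \]
Hence a weak kernel of $j[1]\pi$ is the required special precover. We do not ask that $j$ be an inflation. For this reason $j$ can be either an $\frakF$-injective $\frakF$-inflation or a preenvelope with respect to an arbitrary ideal, and these two choices give the two existence theorems.

The pushout which underlies this computation is not new. It is the one used in \cite{Sal}, \cite{Her}, \cite{FGHT} and \cite{BM}. Computing with phantoms in place of triangles is also familiar from \cite{Bel}, \cite{BM} and \cite{ZH}. Our contribution is the common hypothesis on $j$, together with an order of the implications in which all the remaining steps are read off from the definitions.

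Section \ref{sec-structures} writes the notions of \cite{BM} in terms of phantoms. Section \ref{sec-precovers} contains the computation (Proposition \ref{key}). In Section \ref{sec-pairs} we prove the theorem (Theorem \ref{main}) and compare the proof with the earlier ones. As an application, Section \ref{sec-app} extends the theorem to all $n$-exangulated categories. No result of \cite{BM} is used in the proofs. References to that paper follow the numbering of its arXiv version and serve only for attribution and comparison. When a statement has parts (1) and (2), they are dual, and we prove the first.

\section{Almost exact structures and relative phantoms}\label{sec-structures}

\subsection{Triangles and their phantoms}
Throughout, $\CT$ is a triangulated category and $\CA$ is a full additive subcategory closed under extensions. Objects and homomorphisms are taken from $\CA$, with one exception: a \textsl{phantom} is any map $\delta:C\to A[1]$ of $\CT$ with $A,C\in\CA$. Since $\CA$ is closed under extensions, every phantom lies in a distinguished triangle
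\[\tag{T} A\overset{x}\longrightarrow B\overset{y}\longrightarrow C\overset{\delta}\longrightarrow A[1]\]
with $A,B,C\in\CA$, and this triangle is unique up to isomorphism. We call $x$ an \textsl{inflation} and $y$ a \textsl{deflation} of $\delta$.

We write $g\delta f$ for $g[1]\circ\delta\circ f$. A product of classes means the class of all those products of their elements which are defined.

\begin{lemma}\label{exact}
Consider a triangle {\rm (T)}, homomorphisms $f$ and $g$, and a phantom $\varphi$. Whenever the product on the left is defined, we have:
\begin{itemize}
\item[(W1)] $\delta f=0$ if and only if $f$ factors through $y$;
\item[(W2)] $g\delta=0$ if and only if $g$ factors through $x$;
\item[(W3)] $\varphi y=0$ if and only if $\varphi=h\delta$ for some homomorphism $h$;
\item[(W4)] $x\varphi=0$ if and only if $\varphi=\delta h$ for some homomorphism $h$.
\end{itemize}
\end{lemma}

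\begin{proof}
This is the exactness of the Hom-sequences of (T). The factorizations have the stated form because $\CA$ is full and $[1]$ is fully faithful.
\end{proof}

Reversing all products, and exchanging inflations with deflations, interchanges (W1) with (W2) and (W3) with (W4). This is the duality used below.

An \textsl{almost exact structure} is a class of triangles (T) which contains the split ones and is closed under isomorphisms, finite direct sums, base changes and cobase changes. The split triangles are those with phantom $0$, and the phantom of a direct sum is the direct sum of the phantoms. The base changes of (T) along $f$ are the triangles with phantom $\delta f$, and its cobase changes along $g$ are those with phantom $g\delta$. (The required morphism of triangles is supplied by the axiom TR3. It can be chosen to give a homotopy cartesian square, by \cite[Lemma 1.4.3]{Nee} and its dual.)

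Therefore, as in \cite[Proposition 2.2.4]{BM}, \textsl{we identify an almost exact structure with its class of phantoms}. It is then a class $\frakF$ of phantoms which contains the zero phantoms and is closed under finite direct sums and under $\varphi\mapsto g\varphi f$. Direct sums can be replaced here by sums. Indeed, $\varphi+\psi=\nabla(\varphi\oplus\psi)\Delta$ and $\varphi\oplus\psi=u_1\varphi p_1+u_2\psi p_2$, where $\Delta$, $\nabla$, $u_k$ and $p_k$ are the diagonal, the codiagonal, the injections and the projections.

\subsection{Ideals and orthogonality}
An \textsl{ideal} is an additive subbifunctor of $\CA(-,-)$. Let $\frakF$ be an almost exact structure. The inflations and deflations of its phantoms are called \textsl{$\frakF$-inflations} and \textsl{$\frakF$-deflations}. A homomorphism is \textsl{$\frakF$-projective} if it factors through every $\frakF$-deflation with the same codomain, and \textsl{$\frakF$-injective} homomorphisms are defined dually. By (W1) and (W2) they form the ideals
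\[\frakF\proj=\{f\mid \frakF f=0\},\qquad \frakF\inj=\{g\mid g\frakF=0\}.\]
We say that $\frakF$ has \textsl{enough projective homomorphisms} if every object is the codomain of an $\frakF$-projective $\frakF$-deflation. It has \textsl{enough injective homomorphisms} if every object is the domain of an $\frakF$-injective $\frakF$-inflation.

From now on \textsl{we fix an almost exact structure $\frakE$}. The ideals orthogonal to given ideals $\CJ$ and $\CI$ are
\[{}^\perp\CJ=\{f\mid \CJ\frakE f=0\},\qquad \CI^\perp=\{g\mid g\frakE\CI=0\}.\]
The pair $(\CI,\CJ)$ is an \textsl{ideal cotorsion pair} if $\CI={}^\perp\CJ$ and $\CJ=\CI^\perp$.

By a \textsl{substructure} we mean an almost exact structure $\frakF\subseteq\frakE$. Its ideals of \textsl{relative phantoms} and \textsl{relative cophantoms} are
\[\PEF=\{f\mid \frakE f\subseteq\frakF\},\qquad \CPEF=\{g\mid g\frakE\subseteq\frakF\}.\]

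\section{Special precovers and special preenvelopes}\label{sec-precovers}

\subsection{Special homomorphisms}
Let $\CI$ and $\CJ$ be ideals. An \textsl{$\CI$-precover} of $A$ is a homomorphism in $\CI$ with codomain $A$ through which all such homomorphisms factor. The ideal $\CI$ is \textsl{precovering} if every object has an $\CI$-precover. The dual notions are \textsl{$\CJ$-preenvelope} and \textsl{preenveloping} ideal.

The word ``special'' has four uses in \cite[Sections 3.3 and 5.3]{BM}. Each requires a triangle to be a base or cobase change of a triangle from $\frakE$ along a homomorphism from a prescribed ideal. In terms of phantoms they read as follows.

\begin{definition}\label{special}
Let $\frakF$ be a substructure. In a triangle (T),
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
$y$ is a \textsl{special $\CI$-precover} & if $y\in\CI$ & and $\delta\in\CI^\perp\,\frakE$;\\
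$y$ is \textsl{special $\frakF$-projective} & if $y\in\frakF\proj$ & and $\delta\in\CPEF\,\frakE$;\\
$x$ is a \textsl{special $\CJ$-preenvelope} & if $x\in\CJ$ & and $\delta\in\frakE\,({}^\perp\CJ)$;\\
$x$ is \textsl{special $\frakF$-injective} & if $x\in\frakF\inj$ & and $\delta\in\frakE\,\PEF$.
\end{tabular}
\end{center}
The ideal $\CI$ is \textsl{special precovering} if every object is the codomain of a special $\CI$-precover. The substructure $\frakF$ has \textsl{enough special projective homomorphisms} if every object is the codomain of a special $\frakF$-projective homomorphism. The notions \textsl{special preenveloping} and \textsl{enough special injective homomorphisms} are dual.
\end{definition}

In the second and fourth lines we have $\delta\in\frakF$, by the definition of relative (co)phantoms. Thus a special $\frakF$-projective homomorphism is an $\frakF$-deflation, and a special $\frakF$-injective homomorphism is an $\frakF$-inflation.

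\subsection{Substructures defined by equations}

\begin{definition}
Let $\frakF$ be a substructure and $K$ an object. A homomorphism $j:K\to Y$ is a \textsl{left equation for $\frakF$ at $K$} if, for every $\varphi\in\frakE$ ending in $K[1]$,
\[\varphi\in\frakF\iff j\varphi=0.\]
Dually, $i:X\to K$ is a \textsl{right equation for $\frakF$ at $K$} if, for every $\varphi\in\frakE$ starting in $K$, we have $\varphi\in\frakF$ if and only if $\varphi i=0$.
\end{definition}

The next proposition contains the only construction of approximations in this paper.

\begin{proposition}\label{key}
Let $\frakF$ be a substructure.
\begin{enumerate}[{\rm (1)}]
\item If $\frakE$ has enough projective homomorphisms and $\frakF$ has a left equation at every object, then $\PEF$ is special precovering.
\item If $\frakE$ has enough injective homomorphisms and $\frakF$ has a right equation at every object, then $\CPEF$ is special preenveloping.
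\end{enumerate}
\end{proposition}

\begin{proof}
Given $A$, choose $\pi:A\to K[1]$ in $\frakE$ with an $\frakE$-projective deflation, and a left equation $j$ at $K$. By (W3), every element of $\frakE$ starting in $A$ has the form $h\pi$. Hence, for every $f$ with codomain $A$,
\[\tag{$*$} f\in\PEF\iff \pi f\in\frakF\iff j\pi f=0.\]
In particular, a deflation $y$ of $j\pi$ belongs to $\PEF$. Moreover $j\in\PEF^\perp$, since $j\,\frakE\,\PEF\subseteq j\frakF=0$. So $y$ is a special $\PEF$-precover of $A$.
\end{proof}

The two existence theorems, \cite[Theorem 3.3.3]{BM} (Salce's Lemma) and \cite[Corollary 5.2.7]{BM}, are particular cases.

\begin{corollary}\label{two}
\begin{enumerate}[{\rm (1)}]
\item If $\frakE$ has enough projective homomorphisms, then the following ideals are special precovering:
\begin{enumerate}[{\rm (a)}]
\item ${}^\perp\CJ$, for every preenveloping ideal $\CJ$;
\item $\PEF$, for every substructure $\frakF$ with enough injective homomorphisms.
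\end{enumerate}
\item If $\frakE$ has enough injective homomorphisms, then the following ideals are special preenveloping:
\begin{enumerate}[{\rm (a)}]
\item $\CI^\perp$, for every precovering ideal $\CI$;
\item $\CPEF$, for every substructure $\frakF$ with enough projective homomorphisms.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The class $\frakF=\{\varphi\in\frakE\mid\CJ\varphi=0\}$ is a substructure because $\CJ$ is an ideal, and $\PEF={}^\perp\CJ$ by definition. A $\CJ$-preenvelope $j$ of $K$ is a left equation for $\frakF$, since the elements of $\CJ$ with domain $K$ are exactly the products $hj$.

(b) An $\frakF$-injective inflation $x$ of a phantom $\delta\in\frakF$ is a left equation for $\frakF$. Indeed $x\frakF=0$, and $x\varphi=0$ gives $\varphi=\delta h\in\frakF$ by (W4).
\end{proof}

\section{Complete ideal cotorsion pairs}\label{sec-pairs}

\subsection{The characterization}
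An ideal cotorsion pair $(\CI,\CJ)$ is called \textsl{complete} when it satisfies both (b) and (d) below. The following is \cite[Theorem 5.3.4]{BM}, with the same labels for the conditions.

\begin{theorem}[Breaz--Modoi]\label{main}
Suppose that $\frakE$ has enough injective and enough projective homomorphisms. For an ideal cotorsion pair $(\CI,\CJ)$, the following conditions are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $\CI$ is precovering;
\item $\CI$ is special precovering;
\item $\CJ$ is preenveloping;
\item $\CJ$ is special preenveloping;
\item $\CI=\PEF$ for some substructure $\frakF$ with enough special injective homomorphisms;
\item $\CI=\PEF$ for some substructure $\frakF$ with enough injective homomorphisms;
\item $\CJ=\frakF\inj$ for some substructure $\frakF$ with enough special injective homomorphisms;
\item $\CJ=\CPEF$ for some substructure $\frakF$ with enough special projective homomorphisms;
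\item $\CJ=\CPEF$ for some substructure $\frakF$ with enough projective homomorphisms;
\item $\CI=\frakF\proj$ for some substructure $\frakF$ with enough special projective homomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
We establish the two cycles
\begin{gather*}
\mathrm{(c)\Rightarrow(b)\Rightarrow(j)\Rightarrow(a)\Rightarrow(d)\Rightarrow(g)\Rightarrow(c)},\\
\mathrm{(f)\Rightarrow(b)\Rightarrow(h)\Rightarrow(i)\Rightarrow(d)\Rightarrow(e)\Rightarrow(f)}.
\end{gather*}
They share (b), and together they contain all ten conditions. In each cycle the last three implications are the duals of the first three, so we prove only the first three.

(c)$\Rightarrow$(b) and (f)$\Rightarrow$(b) are Corollary \ref{two}(1).

(b)$\Rightarrow$(j) and (b)$\Rightarrow$(h). The class $\frakG=\CJ\frakE$ is a substructure, since $\CJ$ is an ideal and $j\varphi\oplus j'\varphi'=(j\oplus j')(\varphi\oplus\varphi')$. We have
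\[\frakG\proj={}^\perp\CJ=\CI\qquad\text{and}\qquad \CJ\subseteq\Phi^{\frakE}(\frakG)\subseteq\CI^\perp=\CJ,\]
where the second inclusion holds because $\frakG\CI=0$. So the first two lines of Definition \ref{special} coincide for $\CI$ and $\frakG$: the special $\CI$-precovers are exactly the special $\frakG$-projective homomorphisms. Thus $\frakG$ satisfies both (j) and (h).

(j)$\Rightarrow$(a). Let $y:X\to A$ be special $\frakF$-projective, with phantom $\delta\in\frakF$. Then $y\in\frakF\proj=\CI$. Every $f\in\CI$ with codomain $A$ satisfies $\delta f=0$, so it factors through $y$ by (W1).

(h)$\Rightarrow$(i). Every special $\frakF$-projective homomorphism is an $\frakF$-projective $\frakF$-deflation.
\end{proof}

\subsection{Comparison with earlier proofs}
Several of the elementary observations above have counterparts in \cite{BM}. The first equivalence in $(*)$ is \cite[Proposition 5.1.7]{BM}, which is not used there for the main theorem. The substructure annihilated by an ideal appears in \cite[Example 3.1.6]{BM}, following \cite{AuSo}. The substructure $\CJ\frakE$ is the pushout structure of \cite[Section 5.2]{BM}, and our use of it corresponds to \cite[Proposition 5.2.4 and Example 5.3.1]{BM}.

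The following parts of the original proof are no longer needed.
\begin{enumerate}[{\rm (i)}]
\item The diagram chase which proves Salce's Lemma, \cite[Theorem 3.3.3]{BM}. It is replaced by $(*)$.
\item The identity $\PEF={}^\perp(\frakF\inj)$ of \cite[Theorem 5.1.5]{BM}, and the cancellation property of inflations \cite[Lemma 2.1.5]{BM} on which it rests. These serve to reduce (f) to Salce's Lemma.
\item The theorem that a special precovering ideal equals its double orthogonal, \cite[Theorem 3.4.1]{BM}.
\item The Galois connections and the study of their closure operators, \cite[Theorem 5.2.2 and Corollaries 5.2.3, 5.2.5]{BM}.
\item The construction of a cotorsion pair from a substructure with enough special injective homomorphisms, \cite[Proposition 5.3.2 and Theorem 5.3.3]{BM}. It serves to compare (e) with (g), and (h) with (j). In our proof these conditions lie on different cycles and are never compared directly.
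\end{enumerate}
In \cite{FGHT}, \cite{ZH} and \cite{WW}, too, Salce's Lemma and the results on phantom ideals are established as separate theorems and then assembled. Here Proposition \ref{key} is the only existence argument.

\section{Applications}\label{sec-app}

\subsection{Extriangulated and $n$-exangulated categories}
Our proofs use only two facts about triangles: every phantom has an inflation $x$ and a deflation $y$, and these satisfy (W1)--(W4). They do not use that the codomain of $x$ is the domain of $y$, so they apply to longer sequences as well.

Let $(\CA,\bbE,\mathfrak{s})$ be an $n$-exangulated category in the sense of \cite{HLN}. For $n=1$ these are the extriangulated categories of \cite{NP}. Every $\delta\in\bbE(C,A)$ is realized by a distinguished $n$-exangle
\[A\overset{x}\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_n\overset{y}\longrightarrow C\overset{\delta}\dashrightarrow .\]
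By \cite[Definition 2.13 and Section 3]{HLN}, the induced sequences
\begin{gather*}
\CA(-,X_n)\longrightarrow\CA(-,C)\longrightarrow\bbE(-,A)\longrightarrow\bbE(-,X_1),\\
\CA(X_1,-)\longrightarrow\CA(A,-)\longrightarrow\bbE(C,-)\longrightarrow\bbE(X_n,-)
\end{gather*}
are exact, where the middle maps are $f\mapsto f^*\delta$ and $g\mapsto g_*\delta$.

In Sections \ref{sec-structures} and \ref{sec-precovers} we now read ``element of $\bbE(C,A)$'' for ``phantom $C\to A[1]$'', and ``additive subfunctor of $\bbE$'' for ``almost exact structure''. We put $g\delta f=g_*f^*\delta$, and we take $x$ and $y$ as the inflation and the deflation of $\delta$. For $\frakE=\bbE$, the resulting ideal cotorsion pairs, special precovers and relative phantoms are those of \cite[Section 3]{WW}.

\begin{corollary}
Corollary \ref{two} and Theorem \ref{main} hold for every $n$-exangulated category $(\CA,\bbE,\mathfrak{s})$ and every additive subfunctor $\frakE$ of $\bbE$ which satisfies their hypotheses.
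\end{corollary}

\begin{proof}
The first exact sequence is (W1) and (W4), and the second is (W2) and (W3). Hence the proofs of Proposition \ref{key}, Corollary \ref{two} and Theorem \ref{main} apply unchanged.
\end{proof}

By comparison, the higher Salce's Lemma of \cite{AS} (Theorem 5.5 in the arXiv version) concerns $n$-cluster tilting subcategories of exact categories, and it imposes closure conditions on the two ideals. The one in \cite[Section 5]{WW} concerns nicely embedded $n$-cluster tilting subcategories of extriangulated categories which satisfy the condition (WIC) of \cite{NP}.

\end{document}
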